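\documentclass{amsart}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{mathtools}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem*{definition*}{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\lieh}{\mathfrak{h}}
\newcommand{\hG}{\widehat{\Gamma}}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sub}{Sub}

\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\title[Convergence of congruence lattices]{An elementary proof of Benjamini--Schramm convergence for congruence lattices}
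\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Levit's theorem that pairwise non-conjugate congruence lattices in a product of simple groups over local fields of characteristic zero form a weakly central sequence. It uses no spectral gap, trace formula or higher rank rigidity, and it applies in rank one too.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G=\prod_{i\in I}G_i$ is a \emph{semisimple analytic group}. This means that $I$ is finite and non-empty and that $G_i=\GG_i(k_i)$, where $k_i$ is a local field of characteristic zero and the linear $k_i$-group $\GG_i$ is connected, simply connected, $k_i$-isotropic and almost $k_i$-simple. We write $Z$ for the finite center of $G$.

\begin{definition*}
Let $\Gamma_n$ be lattices in $G$ and $\eta_n$ the invariant probability measures on $G/\Gamma_n$. The sequence $(\Gamma_n)$ is \emph{weakly central} if each compact set $Q\subset G$ satisfies
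$$\eta_n\left(\{g\Gamma_n \,:\, g\Gamma_ng^{-1}\cap Q\not\subset Z\}\right)\xrightarrow{n\to\infty}0.$$
\end{definition*}

In geometric language, the associated orbifolds converge in the sense of Benjamini and Schramm to the product of the symmetric spaces and buildings of the factors \cite[\S3]{GL}. Our purpose is to give an elementary proof of the following.

\begin{theorem}
\label{thm:main}
Pairwise non-conjugate congruence lattices $\Gamma_1,\Gamma_2,\ldots$ in $G$ always form a weakly central sequence.
\end{theorem}

For $\abs{I}\ge2$ this is the main theorem of Levit \cite{Le}. We will not need that restriction. Congruence lattices are defined in \S\ref{sec:traces} as in \cite{Le}. In particular they may be non-uniform and have torsion, and the number field and the algebraic group defining $\Gamma_n$ may vary with $n$.

\subsection*{Earlier proofs}

Higher rank groups with property $(T)$ were treated in \cite{7S,GL} by means of the Stuck--Zimmer theorem. The proof in \cite{Le} replaces property $(T)$ by a uniform version of Clozel's theorem on property $(\tau)$. It also uses the factor theorem of Bader--Shalom, the normal subgroup theorem of Margulis and Chabauty local rigidity. Machado and Yifrach \cite{MY} recently obtained Stuck--Zimmer theorems for real groups without property $(T)$, relying on local spectral gap.

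For real Lie groups of any rank, Theorem \ref{thm:main} is due to Fr\k{a}czyk, Hurtado and Raimbault \cite{FHR2}, following \cite{Fr,FR}. They distinguish three cases. Number fields of unbounded degree were dealt with in \cite{FHR1} using Breuillard's height gap theorem, and a shorter qualitative treatment is given in \cite{FHR2}. Subgroups of one lattice are covered by \cite[Theorem 1.12]{7S}. The main case is that of maximal lattices over fields of bounded degree. It requires the adelic trace formula, together with estimates for orbital integrals, for volumes of tori and for the number of rational conjugacy classes of small height.

We use none of these results. Theorem \ref{thm:main} will follow from the two theorems below, and both are proved here from classical facts about algebraic groups.

\subsection*{Limits of arithmetic lattices}

Roughly speaking, a subgroup of $G$ is \emph{Zariski normal} if its Zariski closure is normal; see \S\ref{sec:limits} for the definition. Invariant random subgroups have this property almost surely. The main observation of this note is that a single non-central limit of this kind already pins down the lattices.

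\begin{theorem}
\label{thm:limits}
Let $\Gamma_n$ be arithmetic lattices in $G$ converging in the Chabauty topology to a non-central Zariski normal subgroup. After passing to a subsequence and replacing each term by a conjugate, all the $\Gamma_n$ have the same arithmetic structure and lie in a single lattice.
\end{theorem}

An iterated commutator and the product formula bound the degrees of the number fields. Traces then range over a closed discrete set, so convergent sequences of traces are eventually constant. Finitely many traces determine the field, the algebraic group and, up to finitely many choices, an ambient lattice. No volume has to be estimated.

\subsection*{Subgroups of a single lattice}

The congruence condition enters only in the second theorem.

\begin{theorem}
\label{thm:single}
Fix an arithmetic structure on $G$ and a lattice $\hG$. Any sequence of distinct congruence lattices for this structure contained in $\hG$ is weakly central.
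\end{theorem}

Statements of this type are known, even with rates of convergence, by \cite[\S5]{7S} and Finis--Lapid \cite[\S5]{FL}. Our proof gives no rate. It uses Fubini's theorem to work at one prime at a time, and it needs neither a description of the subgroups of $p$-adic groups nor the Nori--Weisfeiler theorem.

\subsection*{Sources of the ideas}

The use of invariant random subgroups and of their Zariski density comes from \cite{7S}. It is applied to varying arithmetic lattices in \cite{Ra,FR,FHR2}. The degree bound in Proposition \ref{prop:degree} is a weak form of the arithmetic Margulis lemma of \cite{FHR1}. Its proof adapts the idea of Chen--Hurtado--Lee \cite{CHL} of playing words that are small on compact groups against the product formula, with an Engel word in place of their almost laws. Recovering a field and a ring of definition from adjoint traces goes back to Vinberg \cite{Vi}. Commutators are used to bound fixed point ratios in \cite{FL}, and the point count in Lemma \ref{lem:dominant} is of the kind used for word maps in \cite{La}.

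\section{Congruence lattices and their traces}
\label{sec:traces}

We may assume that every $\GG_i$ is absolutely almost simple, since it is the restriction of scalars of such a group from a finite extension of $k_i$. Let $\lieg_i$ be its Lie algebra and put
$$k=\prod_{i\in I}k_i,\qquad \lieg=\prod_{i\in I}\lieg_i,\qquad \EE=\prod_{i\in I}\End_{k_i}(\lieg_i).$$
The adjoint representation $\Ad:G\to\EE$ has kernel $Z$. Consider its character
$$t=(t_i)_{i\in I}:G\to k,\qquad t(g)=\tr\Ad(g).$$
By Burnside's theorem, $\End_{k_i}(\lieg_i)$ is spanned by the image of any Zariski dense subgroup of $G_i$, and it is generated as an algebra by $\ad\lieg_i$.

\subsection*{Arithmetic structures}

An \emph{arithmetic structure} on $G$ consists of a number field $F$, an absolutely almost simple linear $F$-group $\HH$, a set $S=\{v_i\}_{i\in I}$ of distinct places of $F$, and identifications of $F_{v_i}$ with $k_i$ and of $\HH$ with $\GG_i$ over $k_i$. It is required that $\HH(F_v)$ be compact at every Archimedean place $v\notin S$. We call these the \emph{compact places}. They are real, and their number differs from $[F:\QQ]$ by a constant depending only on $G$. The number $d=\dim\HH$ also depends only on $G$.

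Let $\OO$ be the ring of $S$-integers of $F$. Then $\HH(\OO)$ is a lattice in $G$, and its finite index subgroups are Zariski dense in $\HH$ \cite[I.3.2]{Ma}. For a non-zero ideal $\mathfrak{a}\subset\OO$ write $\HH(\mathfrak{a})$ for the kernel of reduction modulo $\mathfrak{a}$ on $\HH(\OO)$.

\begin{definition*}
A lattice in $G$ is \emph{arithmetic} if it is commensurable with $\HH(\OO)$ for some arithmetic structure. It is a \emph{congruence lattice} if it contains one of the groups $\HH(\mathfrak{a})$.
\end{definition*}

Such a lattice is always regarded as equipped with its structure, which is carried along when the lattice is conjugated.

A structure gives a subfield $F\subset k$, an $F$-form $\lieh=\mathrm{Lie}(\HH)$ of $\lieg$ and an $F$-form $A=\End_F(\lieh)$ of $\EE$. These satisfy
\begin{equation}
\label{eq:form}
\ad\lieh=A\cap\ad\lieg.
\end{equation}
Conversely, the subsets $F\subset k$ and $A\subset\EE$ determine the structure. Indeed $F\subset k$ determines $S$, equation \eqref{eq:form} determines $\lieh$, and isomorphisms of simply connected semisimple groups in characteristic zero correspond bijectively to isomorphisms of their Lie algebras. The matrix realization of $\HH$ has no effect on the definition above, and we ignore it.

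\subsection*{Traces}

The following two facts are standard.

\begin{lemma}
\label{lem:integral}
Let $\gamma$ be an element of an arithmetic lattice $\Gamma$. Then $\Ad\gamma\in\Aut(\lieh)$, so that conjugation by $\gamma$ is an $F$-automorphism of $\HH$. Moreover $t(\gamma)\in\OO$. At each compact place $v$ the group $\Aut(\lieh)$ acts orthogonally on $\lieh\otimes_FF_v$, and hence $\abs{t(\gamma)}_v\le d$.
\end{lemma}

\begin{proof}
Some finite index subgroup of $\HH(\OO)$ is normal in $\Gamma$. By Burnside's theorem its image under $\Ad$ spans $A$ over $F$. So $\Ad\gamma$ normalizes $A$, and it preserves $\lieh$ by \eqref{eq:form}. A power of $\gamma$ lies in $\HH(\OO)$, which is bounded at every finite place outside $S$. Therefore the eigenvalues of $\Ad\gamma$ are integral over $\OO$. Lastly, the Killing form is definite at a compact place.
\end{proof}

\begin{lemma}
\label{lem:northcott}
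Let $T_D\subset k$ be the union of the sets $t(\Gamma)$ over all arithmetic lattices $\Gamma$ with $[F:\QQ]\le D$. Then every bounded subset of $T_D$ is finite.
\end{lemma}

\begin{proof}
Given a bounded subset of $T_D$, Lemma \ref{lem:integral} provides a positive integer which multiplies all of its elements into algebraic integers. These have degree at most $D$ and uniformly bounded complex conjugates. So only finitely many minimal polynomials occur, and each has finitely many roots in $k$.
\end{proof}

\section{Chabauty limits and Theorem \ref{thm:limits}}
\label{sec:limits}

Let $p$ be a prime or $\infty$, with $\QQ_\infty=\RR$. Denote by $G^{(p)}$, $k^{(p)}$ and $t^{(p)}$ the products of the $G_i$, $k_i$ and $t_i$ over those $i$ for which the local field $k_i$ extends $\QQ_p$. We regard $G^{(p)}$ as a matrix group over $\QQ_p$, with the corresponding Zariski topology.

\begin{definition*}
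A subgroup $\Lambda\le G$ is \emph{Zariski normal} if for every $p$ the Zariski closure of its projection to $G^{(p)}$ is normal in $G^{(p)}$.
\end{definition*}

Each $G_i$ is generated by its one-parameter unipotent subgroups, and its proper normal subgroups are central \cite[I.1.5, I.2.3]{Ma}. So if a Zariski normal subgroup has non-central projection to $G_i$, then the corresponding Zariski closure contains $[G_i,G_i]=G_i$. In particular that projection is Zariski dense in $\GG_i$.

For the rest of this section let $\Gamma_n$ be as in Theorem \ref{thm:limits}, with number fields $F_n\subset k$ and with limit $\Lambda$. Thus $\Lambda$ is Zariski dense in at least one $\GG_i$. All we need from Chabauty convergence is that each element of $\Lambda$ is the limit of a sequence $\gamma_n\in\Gamma_n$.

\subsection*{Bounding the degree}

\begin{prop}
\label{prop:degree}
The degrees $[F_n:\QQ]$ are bounded.
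\end{prop}

\begin{proof}
Define words in $x,y$ by $w_0=y$ and $w_{s+1}=xw_sx^{-1}w_s^{-1}$. In the operator norm, any $a,b\in\mathrm{O}(d)$ satisfy
$$\norm{aba^{-1}b^{-1}-1}=\norm{ab-ba}\le2\norm{a-1}\norm{b-1}.$$
Hence $\norm{w_r(a,b)-1}\le2^{1-r}$ whenever $\norm{a-1}\le\frac14$. Cover $\mathrm{O}(d)$ by $m$ sets of diameter at most $\frac14$. By the pigeonhole principle every $a\in\mathrm{O}(d)$ has $\norm{a^j-1}\le\frac14$ for some $1\le j\le m$. Fix $r$ with $2^r\ge(4d)^m$.

Suppose, after passing to a subsequence, that the number $N_n$ of compact places of $F_n$ tends to infinity. Let $x,y\in\Lambda$ be the limits of $x_n,y_n\in\Gamma_n$. There is some $1\le j\le m$ such that, for infinitely many $n$, the inequality $\norm{\Ad(x_n^j)-1}\le\frac14$ holds at $N_n/m$ or more of the compact places. For these $n$ the number $c_n=d-t(w_r(x_n^j,y_n))\in F_n$ satisfies
$$\prod_{v\text{ compact}}\abs{c_n}_v\le(2d)^{N_n}\,2^{-rN_n/m}\le2^{-N_n}.$$
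Also $c_n$ is integral at the finite places outside $S$, and the sequence $c_n$ is bounded in $k$ because it converges. The product formula forces $c_n=0$ once $n$ is large. An orthogonal matrix of size $d$ and trace $d$ is the identity, so $w_r(x_n^j,y_n)\in Z$. In the limit, $w_r(x^j,y)\in Z$.

Thus every pair $x,y\in\Lambda$ satisfies the Zariski closed condition that one of $w_r(x,y),\ldots,w_r(x^m,y)$ is central. The same must then hold for all pairs in some $\GG_i$, over an algebraic closure of $k_i$. But take a root subgroup $u(\cdot)$ and a torus element $x$ with $xu(s)x^{-1}=u(2s)$. Then $w_r(x^j,u(1))=u((2^j-1)^r)$ is non-central for all $j\ge1$, a contradiction.
\end{proof}

By Lemma \ref{lem:northcott} it follows that
\begin{equation}
\label{eq:constant}
\text{if $\gamma_n\in\Gamma_n$ and $\gamma_n\to\lambda$, then $t(\gamma_n)=t(\lambda)$ for all large $n$.}
\end{equation}

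\subsection*{Recovering the lattice from traces}

\begin{proof}[Proof of Theorem \ref{thm:limits}]
\emph{Step 1: a finite subset of $\Lambda$.} Give each $k_i$ the absolute value extending that of the relevant $\QQ_p$. The function $t_i$ is non-constant on the connected group $\GG_i$, so $t(\Lambda)$ is infinite. By \eqref{eq:constant} and Lemma \ref{lem:northcott} it is unbounded. Choose $\lambda_1\in\Lambda$ and $i_1\in I$ with
$$\abs{t_{i_1}(\lambda_1)}>d,$$
and let $p$ be such that $k_{i_1}$ extends $\QQ_p$. By \eqref{eq:constant} the coordinates of $t(\lambda_1)$ are conjugate algebraic numbers, so none of them is a sum of $d$ roots of unity. Hence $\Ad\lambda_1$ has infinite order in every factor. As $\Lambda$ is Zariski normal, it is Zariski dense in $G^{(p)}$ and in every $\GG_i$.

We may therefore extend $\lambda_1$ to a list $\lambda_1,\ldots,\lambda_l\in\Lambda$ such that
\begin{enumerate}
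\item[(a)] the elements $t^{(p)}(\lambda_j)$ span $k^{(p)}$ over $\QQ_p$, and
\item[(b)] the elements $a_j=\Ad\lambda_j$ span $\EE$ over $k$.
\end{enumerate}
Indeed, a $\QQ_p$-linear functional vanishing on $t^{(p)}(\Lambda)$ vanishes on $t^{(p)}(G)$. The latter set has non-empty interior, since each $t_i$ has non-zero differential somewhere. This gives (a), and (b) is Burnside's theorem.

\smallskip
\emph{Step 2: the field.} Let $F\subset k$ be the $\QQ$-algebra generated by the $t(\lambda_j)$. By \eqref{eq:constant} it is a subfield of $F_n$ for all large $n$. Let $\sigma:F_n\to\overline{\QQ}_p$ be any extension of the embedding $F\to k_{i_1}\subset\overline{\QQ}_p$. Since $\abs{\sigma(t(\lambda_1))}>d$, Lemma \ref{lem:integral} shows that the place of $F_n$ induced by $\sigma$ is one of the places $v_i$. So $\sigma$ factors through a $\QQ_p$-linear map $k^{(p)}\to\overline{\QQ}_p$. By (a) this map is determined by its values on $F$. The extension $\sigma$ is thus unique, which means that $F_n=F$.

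\smallskip
\emph{Step 3: the conjugation.} Choose $b_{j,n}\in\Ad\Gamma_n$ with $b_{j,n}\to a_j$. For large $n$ the $b_{j,n}$ span $\EE$, and by \eqref{eq:constant} each product of two or three of them has the same trace as the corresponding product of the $a_j$. The form $\tr(ab)$ is non-degenerate on each factor of $\EE$. So the equalities for double products show that $a_j\mapsto b_{j,n}$ extends to a $k$-linear isometry $\theta_n$ of $\EE$. The equalities for triple products give
$$\tr\left(\theta_n(a_ja_{j'})\,b_{j'',n}\right)=\tr(a_ja_{j'}a_{j''})=\tr(b_{j,n}b_{j',n}b_{j'',n}),$$
whence $\theta_n(a_ja_{j'})=b_{j,n}b_{j',n}$. Thus $\theta_n$ is an algebra automorphism, and $\theta_n\to\mathrm{id}$.

The group generated by the $\lambda_j$ is Zariski dense in each $\GG_i$. To see this, note that the Lie algebra of its closure is non-zero because of $\lambda_1$, and is invariant under $\End_{k_i}(\lieg_i)$ by (b). It follows that $\theta_n$ preserves each $\Ad\GG_i$, and so also its tangent space $\ad\lieg_i$ at the identity. In this way $\theta_n$ induces an automorphism of $\lieg$ which tends to the identity.

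All derivations of $\lieg_i$ are inner, so $\Ad G_i$ is open in $\Aut(\lieg_i)$. Hence for large $n$ there is $g_n\in G$ such that $\theta_n$ agrees with conjugation by $\Ad g_n$ on $\ad\lieg$, and therefore on the algebra $\EE$ that it generates. Replacing $\Gamma_n$ by $g_n^{-1}\Gamma_ng_n$ does not change its field, and achieves
$$a_1,\ldots,a_l\in\Ad\Gamma_n\quad\text{for all large $n$.}$$

\smallskip
\emph{Step 4: the ambient lattice.} The $F$-form of $\EE$ associated to $\Gamma_n$ contains the $a_j$ by Lemma \ref{lem:integral}. By (b) it equals their $F$-span $A$. So the arithmetic structure is independent of $n$.

Let $B$ be the $\OO$-span of the $a_j$, and let the ring $R_n$ be the $\OO$-span of $\Ad\Gamma_n$. Integrality of traces gives
$$B\subset R_n\subset B^*=\{a\in A\,:\,\tr(aB)\subset\OO\}.$$
Both $B$ and $B^*$ are finitely generated $\OO$-modules spanning $A$, so $B^*/B$ is finite. Pass to a subsequence along which $R_n$ is a fixed ring $R$. All the $\Gamma_n$ now lie in
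$$\hG=\{g\in G\,:\,\Ad g\in R^\times\}.$$
The module $R$ is discrete in $\EE\times\prod_{v\text{ compact}}A\otimes_FF_v$, and $\Ad\hG\subset\Aut(\lieh)$ is bounded at the compact places. So $\hG$ is discrete in $G$. Since it contains a lattice, it is a lattice.
\end{proof}

\section{Fixed point ratios and Theorem \ref{thm:single}}
\label{sec:single}

Fix an arithmetic structure and a lattice $\hG$ containing some $\HH(\mathfrak{a})$. In this section $v$ ranges over the finite places outside $S$. We write $\OO_v$ for the valuation ring of $F_v$ and $\FF_q$ for its residue field. Three classical theorems will be used.

\begin{itemize}
\item \emph{Strong approximation} \cite[Theorem 7.12]{PR}. As $\HH$ is simply connected and almost simple and $G$ is non-compact, $\HH(F)$ is dense in the restricted product of the groups $\HH(F_v)$.
\item \emph{The Lang--Weil bounds} \cite{LW}. A variety of dimension $s$ over $\FF_q$ has $O(q^s)$ rational points, and $q^s+O(q^{s-1/2})$ if it is geometrically irreducible. The constants depend only on the number of variables and on the number and degrees of the defining polynomials.
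\item \emph{Steinberg's theorem} \cite[Theorem 12.4]{St}. The group of rational points of a simply connected semisimple group over a finite field is generated by its unipotent elements.
\end{itemize}

Let $\Sigma$ be the intersection of the finitely many $\hG$-conjugates of $\HH(\mathfrak{a})$. It is normal and of finite index in $\hG$. Since $\hG$ acts on $\HH$ by $F$-automorphisms, we have
$$\Sigma=\HH(F)\cap K,\qquad K=\prod_vK_v,$$
where $K_v$ is a compact open subgroup of $\HH(F_v)$, equal to $\HH(\OO_v)$ for almost all $v$. By strong approximation $\Sigma$ is dense in $K$. In particular the action of $\hG$ preserves each $K_v$. Haar probability measures on compact groups are denoted by $\vol$.

\begin{lemma}
\label{lem:dominant}
Let $\Phi:\HH^M\to\HH$ be a dominant $F$-morphism with $\Phi(K_v^M)\subset K_v$ for all $v$, and let $\delta>0$. There is an integer $C$, independent of $v$, such that every open subgroup $J\le K_v$ with $\vol(K_v^M\cap\Phi^{-1}J)\ge\delta$ has index at most $C$.
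\end{lemma}

\begin{proof}
In characteristic zero $\Phi$ is smooth on a dense Zariski open set $\Omega\subset\HH^M$. So $\Phi:K_v^M\to K_v$ is a submersion outside a null set, and it pushes Haar measure to an absolutely continuous measure. This gives a bound on the index for each individual $v$.

We may therefore discard finitely many places. Assume that $K_v=\HH(\OO_v)$, that $\HH$ has good reduction at $v$, that $\Phi$ remains smooth on $\Omega$ modulo $v$, and that the complement of $\Omega$ still has dimension less than $Md$ modulo $v$. Over $\FF_q$, the group $\HH$ has $(1+o(1))q^d$ points, the complement of $\Omega$ has $O(q^{Md-1})$ points, and each fiber of $\Phi|_\Omega$ has $O(q^{Md-d})$ points.

It follows that the residue classes of $K_v^M$ outside $\Omega(\FF_q)$ have total measure $O(1/q)$. Those in $\Omega(\FF_q)$ lying over a given residue class $Y\subset K_v$ have total measure $O(q^{-d})=O(\vol Y)$. By Hensel's lemma, $\Phi$ takes the uniform distribution on each of the latter classes to the uniform distribution on $Y$. Summing over $Y$ gives
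$$\delta\le\vol(K_v^M\cap\Phi^{-1}J)\le O(1/q)+O(\vol J),$$
with constants independent of $v$ and $J$. The first term is below $\delta/2$ for almost all $v$, and the lemma follows.
\end{proof}

For a congruence lattice $\Gamma\le\hG$ and an element $\gamma\in\hG$, let $f(\gamma,\Gamma)$ be the proportion of the cosets $x(\Gamma\cap\Sigma)$ in $\Sigma$ for which $\gamma\in x\Gamma x^{-1}$.

\begin{prop}
\label{prop:ratio}
Let $\gamma\in\hG\setminus Z$ and $\varepsilon>0$. Only finitely many congruence lattices $\Gamma\le\hG$ satisfy $f(\gamma,\Gamma)\ge\varepsilon$.
\end{prop}

\begin{proof}
Let $\alpha$ be the non-trivial $F$-automorphism $h\mapsto\gamma^{-1}h\gamma$ of $\HH$. Consider the $F$-morphism $\varphi:\HH^2\to\HH$ given by
$$\varphi(x,y)=x^{-1}\alpha(xy^{-1})y=(x^{-1}\gamma x)^{-1}(y^{-1}\gamma y).$$
It is non-constant and satisfies
$$\varphi(x,x)=1,\qquad\varphi(y,x)=\varphi(x,y)^{-1},\qquad\varphi(xz,yz)=z^{-1}\varphi(x,y)z.$$
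The image of an irreducible variety, if symmetric and containing the identity, generates a closed connected subgroup in boundedly many steps \cite[Proposition 2.2]{Bo}. Here that subgroup is normal and non-trivial, so it is $\HH$. Hence for some $N$ the morphism
$$\Phi:\HH^{2N}\to\HH,\qquad\Phi=\varphi(x_1,y_1)\cdots\varphi(x_N,y_N)$$
is dominant. Let $C$ be given by Lemma \ref{lem:dominant} for this $\Phi$ and $\delta=\varepsilon^{2N}$.

Suppose that $f(\gamma,\Gamma)\ge\varepsilon$, and let $L$ be the closure of $\Gamma\cap\Sigma$ in $K$. Being a congruence lattice, $\Gamma$ contains the intersection of $\Sigma$ with an open normal subgroup of $K$. So $L$ is open and $L\cap\Sigma=\Gamma\cap\Sigma$, and we may identify $\Sigma/(\Gamma\cap\Sigma)$ with $K/L$. Let $X\subset K$ be the union of the cosets counted by $f(\gamma,\Gamma)$, so that $\vol X\ge\varepsilon$. If $x,y\in X\cap\Sigma$ then $\varphi(x,y)\in\Gamma\cap\Sigma$. By continuity $\varphi(X\times X)\subset L$.

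Fix a place $v$. By Fubini's theorem there is a point $z\in\prod_{v'\ne v}K_{v'}$ whose slice $X_v=\{x\in K_v:(x,z)\in X\}$ has measure at least $\varepsilon$. For $x,y\in X_v$ we have
$$(\varphi(x,y),1)=\varphi\left((x,z),(y,z)\right)\in L.$$
Therefore $\Phi(X_v^{2N})\subset L\cap K_v$, and so $[K_v:L\cap K_v]\le C$.

Put $e=C!$ and let $K_v'$ be the subgroup of $K_v$ generated by all $e$-th powers. The closed group $L$ contains every $K_v'$, and so it contains $K'=\prod_vK_v'$. Each $K_v'$ is open, since the power map has invertible differential at the identity. For almost all $v$ the residue characteristic $p$ does not divide $e$, and $K_v$ is an extension of $\HH(\FF_q)$ by a pro-$p$ group, where $\HH(\FF_q)$ is generated by elements of $p$-power order by Steinberg's theorem. For these $v$ the quotient $K_v/K_v'$, whose exponent divides $e$, is trivial.

So $K'$ is open in $K$. We conclude that $\Gamma$ contains $\Sigma\cap K'$. This subgroup has finite index in $\hG$ and does not depend on $\Gamma$, which leaves finitely many possibilities for $\Gamma$.
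\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:single}]
Let $\mathcal{F}\subset G$ be a Borel fundamental domain for $G/\Sigma$, with Haar measure normalized to give it mass one. If $g\in\mathcal{F}$ and $x\in\Sigma/(\Gamma_n\cap\Sigma)$ are uniform and independent, then $gx\Gamma_n$ has law $\eta_n$. So for a compact set $Q\subset G$, the probability appearing in the definition of weak centrality is at most
$$\int_{\mathcal{F}}\min\Big\{1,\sum_{\gamma\in(\hG\cap g^{-1}Qg)\setminus Z}f(\gamma,\Gamma_n)\Big\}\,\mathrm{d}g.$$
For each $g$ the sum runs over a finite set independent of $n$, and every term tends to zero by Proposition \ref{prop:ratio}. The integral tends to zero by dominated convergence.
\end{proof}

\section{Borel density and a proof of Theorem \ref{thm:main}}
\label{sec:proof}

Let $\Sub(G)$ be the set of closed subgroups of $G$. It is compact and metrizable in the Chabauty topology, which is generated by the conditions of missing a compact set and of meeting an open set. An \emph{invariant random subgroup} is a conjugation invariant Borel probability measure on $\Sub(G)$.

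We need two standard lemmas. The first is a form of the Borel density theorem of \cite{7S,GL}. We include Furstenberg's argument \cite{Fu}, which allows for several local fields at once.

\begin{lemma}
\label{lem:density}
An invariant random subgroup $\mu$ of $G$ is almost surely Zariski normal.
\end{lemma}

\begin{proof}
Fix $p$ and a degree, and let $P$ be the finite dimensional $\QQ_p$-space of polynomial functions on $G^{(p)}$ of at most that degree. The group $G^{(p)}$ acts on $P$ by conjugation. Let $W(\Lambda)\le P$ consist of the functions vanishing on the projection of $\Lambda$. The relation $h\in W(\Lambda)$ is closed in $P\times\Sub(G)$. So $\dim W(\Lambda)$ is upper semicontinuous, and $W(\Lambda)$ is continuous on each of its level sets. Hence $\mu$ pushes forward to an invariant Borel probability measure $\nu$ on the compact metric space of subspaces of $P$.

Let $u:\QQ_p\to G^{(p)}$ be a one-parameter unipotent subgroup. For any subspace $W$ the Pl\"ucker coordinates of $u(s)W$ are polynomials in $s$. So $u(s)W$ has a limit as $\abs{s}\to\infty$, and this limit is fixed by $u$. If $\psi$ denotes the distance to the fixed point set of $u$, then
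$$\int\psi\,\mathrm{d}\nu=\int\psi(u(s)W)\,\mathrm{d}\nu(W)\xrightarrow{\abs{s}\to\infty}0.$$
Thus $u$ fixes the support of $\nu$ pointwise. Such subgroups generate $G^{(p)}$, so $W(\Lambda)$ is almost surely conjugation invariant. As this holds for every $p$ and every degree, the lemma follows.
\end{proof}

\begin{lemma}
\label{lem:small}
For every compact $Q\subset G$ there is a compact $Q'\subset G\setminus Z$ such that each discrete subgroup $\Gamma$ missing $Q'$ satisfies $\Gamma\cap Q\subset Z$.
\end{lemma}

\begin{proof}
Real Lie groups have no small subgroups, and $p$-adic Lie groups have torsion-free open subgroups. So $G$ has a symmetric, open and relatively compact identity neighborhood $U$ which contains no non-trivial finite subgroup and satisfies $U^3\cap Z=\{1\}$. Take $Q'=(Q\cup\overline{U}^2Z)\setminus UZ$. If $\Gamma$ misses $Q'$, then a product of two elements of the finite set $\Gamma Z\cap U$ lies in $U^2\cap UZ=U$. This set is therefore a subgroup, and so it is trivial. Hence $\Gamma\cap Q\subset\Gamma\cap UZ\subset Z$.
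\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mu_n$ be the law of $g\Gamma_ng^{-1}$, where $g\Gamma_n$ has law $\eta_n$. Suppose that $(\Gamma_n)$ is not weakly central. After passing to a subsequence there are a compact set $Q$ and $\varepsilon>0$ with
\begin{equation}
\label{eq:bad}
\mu_n\left(\{\Lambda\,:\,\Lambda\cap Q\not\subset Z\}\right)\ge\varepsilon\quad\text{for all $n$,}
\end{equation}
and the measures $\mu_n$ weak-$*$ converge to an invariant random subgroup $\mu$.

Let $Q'$ be as in Lemma \ref{lem:small}. The subgroups meeting $Q'$ are non-central and form a closed set. This set has measure at least $\varepsilon$ for every $\mu_n$, and hence also for $\mu$. By Lemma \ref{lem:density} the support of $\mu$ contains a non-central Zariski normal subgroup $\Lambda$. Every neighborhood of $\Lambda$ has positive $\mu_n$-measure for all large $n$. So along a subsequence, suitable conjugates of the $\Gamma_n$ converge to $\Lambda$.

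By Theorem \ref{thm:limits} we may pass to a further subsequence and conjugate again, so that the $\Gamma_n$ are congruence lattices for one arithmetic structure and lie in one lattice. They are distinct, being pairwise non-conjugate. Theorem \ref{thm:single} says that they form a weakly central sequence. Since conjugating $\Gamma_n$ does not change $\mu_n$, this contradicts \eqref{eq:bad}.
\end{proof}

\end{document}
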